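\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\br}[1]{\left(#1\right)}
\newcommand{\Sg}{\mathbb{S}_g}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\add}{add}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\title[A short proof of the phase transitions on surfaces]{A short proof of the two phase transitions\\ in graphs on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Mo{\ss}hammer, and Spr\"ussel showed that the uniform random graph with $n$ vertices, $m$ edges, and genus at most $g$ undergoes two phase transitions, at $m=\frac n2+O(n^{2/3})$ and at $m=n+O(n^{3/5})$. We give a short proof of their theorems on the components and on the number of these graphs. It does not use the enumeration of cubic graphs on surfaces, and it treats all regimes beyond the first critical window in a single argument. The proof is valid up to $m=(1+o(1))n$, which removes a logarithmic restriction from the original statements.
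\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background and motivation}

In the Erd\H{o}s--R\'enyi random graph $G(n,m)$, a giant component forms when $m$ passes $\frac n2$ \cite{ER}, and it does so in a window of width $n^{2/3}$ \cite{Bol,Luc}. Kang and {\L}uczak \cite{KL} found that the uniform random \emph{planar} graph has this critical window and also a second one, of width $n^{3/5}$ around $m=n$. In the second window, the number of vertices outside the giant component changes from being proportional to $n-m$ to decaying like $(n/(m-n))^{3/2}$.

Kang, Mo{\ss}hammer, and Spr\"ussel \cite{KMS} extended both phase transitions to the orientable surface $\Sg$ of any fixed genus $g$. Their proof starts from the asymptotic number of cubic multigraphs on $\Sg$, itself the subject of a long paper \cite{FKMS}. It then evaluates four nested sums, over the deficiency, the order of the core, the order of the complex part, and the excess. We show that the cubic enumeration can be avoided altogether and that a single sum suffices.

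\subsection{Main results}

Fix $g\ge0$. Let $\cS_g$ be the class of labelled graphs embeddable on $\Sg$, and let $\cS_g(n,m)$ consist of its members with vertex set $[n]$ and $m$ edges. We write $G=S_g(n,m)$ for a uniformly random element of $\cS_g(n,m)$, and $H_i$ for its $i$-th largest component, where $i$ is always fixed. A component is \emph{complex} if it has more edges than vertices. The \emph{excess} of a graph is the number of edges minus the number of vertices in its complex components.

The following four statements contain the four main theorems of \cite{KMS}. The first describes the birth of the giant component.

\begin{thm}\label{main1}
Let $m=(1+\lambda n^{-1/3})\frac n2$ with $\lambda=o(n^{1/3})$.
\begin{enumerate}
\item If $\lambda\to-\infty$, then whp $H_i$ is a tree of order $(2+o(1))n^{2/3}\lambda^{-2}\log(\abs\lambda^3)$.
\item If $\lambda$ converges, then $\abs{H_i}=\Theta_p(n^{2/3})$, and the probability that $G$ has a complex component is bounded away from $0$ and $1$.
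\item If $\lambda\to\infty$, then $\abs{H_1}=\lambda n^{2/3}+O_p(n^{2/3})$ and $G$ has $O_p(1)$ complex components. Whp $H_1$ is complex and has genus $g$, and all other components are planar. For $i\ge2$ we have $\abs{H_i}=\Theta_p(n^{2/3})$, the probability of having at least $i$ complex components is bounded away from $0$ and $1$, and on this event the $i$-th largest complex component has order $\Theta_p(n^{2/3})$.
\end{enumerate}
\end{thm}

The next two concern the second phase transition and the range between the two transitions.

\begin{thm}\label{main2}
Let $m=(2+\zeta n^{-2/5})\frac n2$ with $\zeta=o(n^{2/5})$, and put
\[
r(n):=\begin{cases}
\abs\zeta n^{3/5}&\text{if }\zeta\to-\infty,\\
n^{3/5}&\text{if $\zeta$ converges},\\
\zeta^{-3/2}n^{3/5}&\text{if }\zeta\to\infty.
\end{cases}
\]
Then whp $n-\abs{H_1}=\Theta(r(n))$, the component $H_1$ is complex and has genus $g$, and all other components are planar. For $i\ge2$ we have $\abs{H_i}=\Theta_p(r(n)^{2/3})$.
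\end{thm}

\begin{thm}\label{main3}
Let $m=\alpha\frac n2$, where $\alpha$ tends to a limit in $(1,2)$. Then $\abs{H_1}=(\alpha-1)n+O_p(n^{2/3})$, and $\abs{H_i}=\Theta_p(n^{2/3})$ for $i\ge2$. Whp $H_1$ is complex and has genus $g$, and all other components are planar.
\end{thm}

The fourth theorem counts the graphs.

\begin{thm}\label{main4}
With $\lambda$, $\alpha$, and $\zeta$ as in the previous three theorems,
\[
\abs{\cS_g(n,m)}=\begin{cases}
\frac{1+o(1)}{\pi^{1/2}e^{3/4}}\br{\frac{e}{1+\lambda n^{-1/3}}}^{m}n^{m-1/2}&\text{if }\lambda\to-\infty,\\[2pt]
\Theta(1)\,e^{n/2-\lambda^2n^{1/3}/4}\,n^{m-1/2}&\text{if $\lambda$ converges},\\[2pt]
e^{O(\lambda)}\br{\frac{e}{1-\lambda n^{-1/3}}}^{n-m}n^{m-1/2}&\text{if }\lambda\to\infty,\\[2pt]
e^{O(n^{1/3})}\br{\frac{e}{2-\alpha}}^{n-m}n^{m}&\text{if }\lim\alpha\in(1,2),\\[2pt]
e^{O(\abs\zeta^{-2/3}n^{3/5})}\br{\abs\zeta/e}^{\frac12\zeta n^{3/5}}n^{n+\frac3{10}\zeta n^{3/5}}&\text{if }\zeta\to-\infty,\\[2pt]
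e^{O(n^{3/5})}\,n^{n+\frac3{10}\zeta n^{3/5}}&\text{if $\zeta$ converges},\\[2pt]
e^{O(\zeta n^{3/5})}\,\zeta^{-\frac34\zeta n^{3/5}}n^{n+\frac3{10}\zeta n^{3/5}}&\text{if }\zeta\to\infty.
\end{cases}
\]
\end{thm}

For $\lambda\to-\infty$ and for convergent $\lambda$, these statements are inherited from $G(n,m)$, as in \cite{KMS}. All other cases follow from one theorem. Put $s:=2m-n$, and call $m$ \emph{supercritical} if $s=\omega(n^{2/3})$ and $m\le(1+o(1))n$. For such $m$, let $\ell$ and $\kappa$ be the smallest positive integers with
\begin{equation}\label{eq:scales}
\kappa-\ell=n-m\qquad\text{and}\qquad \ell\kappa^{2/3}\ge s,
\end{equation}
and put $\tau:=\kappa^{2/3}$.

\begin{thm}\label{main5}
Let $m$ be supercritical, and let $k$ be the number of tree components of $G$.
\begin{enumerate}
\item Whp $k=\Theta(\kappa)$ and $G$ has excess $\Theta(\ell)$. Moreover, $\abs{H_1}=n-2k+O_p(\tau)$, and $\abs{H_i}=\Theta_p(\tau)$ for $i\ge2$.
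\item Whp $H_1$ is complex and has genus $g$, and all other components are planar.
\item The number of complex components is $O_p(1)$, and it equals any given $i\ge1$ with probability bounded away from $0$. For each $\delta>0$ there is $\eta>0$ such that, for large $n$, with probability at least $1-\delta$ all complex components other than $H_1$ have order in $[\eta\tau,\tau/\eta]$.
\item $\displaystyle\abs{\cS_g(n,m)}=e^{O(\ell)}\,\frac{n^{n+1/2}}{\kappa}\br{\frac{e}{2\kappa}}^{n-m}$.
\end{enumerate}
\end{thm}

\subsection{Proof techniques and outline}

We split $G$ into its tree components and the remaining \emph{treeless} part. The orders of the trees are independent random variables, reweighted by the number of ways to build the treeless part on the $N$ vertices left over. It is therefore enough to know how this number, suitably normalised, reacts to changes of $N$ and of the excess $l$.

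Subdividing edges shows that it varies by a bounded factor when $N$ moves by $N/l$. The main point is that raising $l$ by one multiplies it by $\Theta((N/l)^{3/2})$. This amounts to saying that the kernel has $\Theta(l)$ loops on average. By Euler's formula the kernel has $\Theta(l)$ short cycles, and a local switching turns each of them into a loop.

This one ratio locates the excess of $G$. It also bounds the number of edges that can be added to the treeless part, and that bound yields both the giant component and its genus.

Section~\ref{sec:prelim} lists the classical results that we quote, and Section~\ref{sec:strategy} sets up the decomposition. Sections~\ref{sec:counts} and~\ref{sec:structure} state the counting and the structural results. We prove the main and the structural results in Section~\ref{sec:proofs}, and the lemmas of Sections~\ref{sec:strategy} and~\ref{sec:counts} in Section~\ref{sec:aux}. Section~\ref{sec:discussion} contains two open questions.

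\subsection{Related work}

We refer to \cite{Kang} for a survey. Our references to \cite{KMS} are to the preprint of August 2017. There, Theorems~\ref{main2} and~\ref{main4} require $\zeta=o((\log n)^{-2/3}n^{2/5})$, and the upper bound on $n-\abs{H_1}$ is $O_p(r(n))$. The further assertions of Theorem~\ref{main2} are posed there as two conjectures and a question. We have not compared with the journal version, and we claim no priority for these refinements within the original range; for $g=0$ and $m\le n+n^{1-\delta}$, several of them are quoted from \cite{KL,KMS} in \cite{KMdeg}. Whether the logarithmic restriction can be removed is recorded as open in \cite{DKS}. For $m=\lfloor\mu n\rfloor$ with $1<\mu<3$, see \cite{GN,CFGMN}.

The closest work in method is that of Kang and Missethan \cite{KMout} on the first phase transition in outerplanar graphs. They compare consecutive terms of the counting sums, and they obtain a counterpart of our Lemma~\ref{lem:smooth}(i) by subdividing edges. For the dependence on the excess they use the enumeration of cubic planar and cactus multigraphs. Loop insertions appear in their study of cycles \cite{KMcyc}.

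Several other ingredients are well known. Generating functions built from kernels go back to Wright \cite{Wright}; see also \cite{JKLP}. The description of a random forest by independent variables with a stable limit is used in \cite{Brit,LP}. Counting addable edges is a standard device \cite{GM,MSW}, and it is combined with short cycles in \cite{Dow}. Our contribution is the elementary proof of the ratio estimate in Lemma~\ref{lem:ratio}, and the reduction of all the supercritical regimes to it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic notation}

An event holds \emph{whp} if its probability tends to one. We write $X=O_p(f)$ if $X/f$ is bounded in probability, and $X=\Theta_p(f)$ if $f/X$ is so as well. In ``whp $X=\Theta(f)$'' the implicit constants are fixed.

The letters $c$ and $C$ denote positive constants that depend only on $g$ and may change at each occurrence. We write $u\asymp v$ if $cv\le u\le Cv$. A quantity is \emph{large} if it exceeds a suitable constant depending only on $g$. For power series, $\preceq$, $\succeq$, and $\asymp$ are meant coefficient by coefficient. These relations are preserved by multiplication with, and substitution of, series with non-negative coefficients.

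\subsection{Graphs on surfaces}\label{sec:surfaces}

We use four standard facts.
\begin{itemize}
\item[(F1)] The genus of a graph is the sum of the genera of its blocks \cite{BHKY}, and it is invariant under subdivision. In particular, it is additive over components and is not changed by adding a bridge.
\item[(F2)] Adding an edge raises the genus by at most one. Graphs of excess at most one are planar.
\item[(F3)] By Euler's formula, a graph in $\cS_g$ on $v$ vertices has at most $3v+6g$ edges. A multigraph of genus at most $g$ on $v$ vertices with no cycle of length at most $11$ has at most $\frac65(v+2g)$ edges. Here loops and pairs of parallel edges count as cycles.
\item[(F4)] At most $C^vv!$ graphs on $[v]$ lie in $\cS_g$. This holds for every proper minor-closed class \cite{NSTW}.
\end{itemize}

We also need the following description of $G(n,m)$.

\begin{thm}[\cite{Bol,Luc,JKLP}]\label{thm:ER}
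Let $m=(1+\lambda n^{-1/3})\frac n2$ with $\lambda=o(n^{1/3})$. If $\lambda\to-\infty$, then whp $G(n,m)$ has excess zero and its $i$-th largest component is a tree of order $(2+o(1))n^{2/3}\lambda^{-2}\log(\abs\lambda^3)$. If $\lambda$ converges, then this component has order $\Theta_p(n^{2/3})$, and the probabilities of excess zero and of excess one tend to positive limits.
\end{thm}

\subsection{Core, kernel, and frame}

A graph is \emph{treeless} if none of its components is a tree, and \emph{complex} if all its components are complex. The \emph{core} of a treeless graph is its largest subgraph of minimum degree at least two. Unlike in \cite{KMS}, it includes the cycles of unicyclic components. The graph is recovered by attaching a rooted tree to each vertex of the core.

Vertices of degree at least three in the core are \emph{branch vertices}. A \emph{thread} is a path of the core, possibly closed, whose ends are branch vertices and whose inner vertices are not. It is \emph{long} if it has at least three edges, and \emph{short} otherwise. The \emph{kernel} is the multigraph whose vertices are the branch vertices and whose edges are the threads. If the excess is $l$, then counting degrees shows that the kernel has $2l-d$ vertices and $3l-d$ edges, where $d:=\sum_v(\deg v-3)\ge0$.

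A \emph{frame} is a complex core whose threads have at most three edges each. A frame $F$ of excess $l$ has $\abs F\le8l$ vertices and $b(F)\le3l$ long threads. Every complex core arises from a unique frame by inserting a sequence of vertices into the middle edge of each long thread.

\subsection{Useful bounds}

Let $T=T(y):=\sum_{j\ge1}j^{j-1}e^{-j}y^j/j!$ be the exponential generating function of rooted trees, evaluated at $y/e$. Then $T(1)=1$ and $yT'=T/(1-T)$. Stirling's formula, applied to $1/(1-T)=1+yT'$, gives
\begin{equation}\label{eq:T}
\frac1{1-T}\asymp(1-y)^{-1/2},\qquad\frac T{1-T}\asymp y(1-y)^{-1/2},\qquad T\succeq\frac ye.
\end{equation}
Disjoint unions of cycles have the exponential generating function
\[
R(x):=\exp\Big(\sum_{j\ge3}\frac{x^j}{2j}\Big)=\frac{e^{-x/2-x^2/4}}{\sqrt{1-x}}.
\]
Since $1-T\sim\sqrt{2(1-y)}$ at the singularity, the transfer theorem \cite[Chapter VI]{FS} yields $[y^j]R(T)\asymp(j+1)^{-3/4}$ for $j\ne1,2$. The two remaining coefficients vanish. As $[y^j](1-y)^{-r}\asymp(j+1)^{r-1}$ for fixed $r>0$, we have
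\begin{equation}\label{eq:R}
cy^3(1-y)^{-1/4}\preceq R(T)\preceq C(1-y)^{-1/4}.
\end{equation}
Finally, for real $r$ with $1\le r=O(N)$, Stirling's formula gives
\begin{equation}\label{eq:binom}
[y^N](1-y)^{-r}=\frac{\Gamma(N+r)}{\Gamma(r)\,N!}=e^{O(r)}(N/r)^{r-1}.
\end{equation}

\section{Proof strategy}\label{sec:strategy}

\subsection{Treeless graphs}

Let $\cA_l(N)$ be the set of treeless graphs in $\cS_g$ with vertex set $[N]$ and excess $l$. Put
\[
a_l(N):=\frac{\abs{\cA_l(N)}}{e^NN!},
\]
with $a_l(N):=0$ for $N<0$. Define $q_l(N)$ in the same way for complex graphs. Let $B_l(x)$ and $E_l(x)$ be the exponential generating functions of all cores and of complex cores in $\cS_g$ with excess $l$. Then
\begin{equation}\label{eq:frames}
E_l(x)=\sum_F\frac{x^{\abs F}}{\abs F!\,(1-x)^{b(F)}}\qquad\text{and}\qquad B_l=RE_l,
\end{equation}
where $F$ runs over the labelled frames of excess $l$ in $\cS_g$. Attaching rooted trees gives
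\[
A_l(y):=\sum_Na_l(N)y^N=B_l(T)\qquad\text{and}\qquad\sum_Nq_l(N)y^N=E_l(T).
\]
A star, as in $\cA_l^*(N)$ or $a_l^*(N)$, restricts to graphs with at most one complex component. The identities above remain valid under this restriction.

\subsection{Tree components}

Unrooted trees have the generating function $T-T^2/2$, whose value at $y=1$ is $\frac12$. Hence we can define independent random variables $X_1,X_2,\dotsc$ by
\[
\PP[X_i=j]=\frac{2j^{j-2}e^{-j}}{j!}\qquad(j\ge1).
\]
Their mean is $2T(1)=2$. Put $Y_k:=X_1+\dots+X_k$.

\begin{lem}\label{lem:trees}
For all $k\ge0$ and $0\le\theta\le1$, the following hold.
\begin{enumerate}
\item $\PP[Y_k\le2k]\ge c$ and $\max_j\PP[Y_k=j]\le C(k+1)^{-2/3}$.
\item $\EE\,e^{\theta(2k-Y_k)}\le\exp(Ck\theta^{3/2})$.
\item As $k\to\infty$, we have $Y_k=2k+O_p(k^{2/3})$, and the $i$-th largest of $X_1,\dots,X_k$ is $\Theta_p(k^{2/3})$.
\end{enumerate}
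\end{lem}

\subsection{Decomposition}\label{sec:decomposition}

A graph in $\cS_g(n,m)$ with excess $l$ has exactly
\[
k=n-m+l
\]
tree components. From now on $k$ and $l$ are linked by this equation, so that $n-2k=s-2l$. Choosing an ordered list of $k$ trees and a treeless graph on the remaining vertices, and then forgetting the order, we obtain
\begin{equation}\label{eq:sum}
\abs{\cS_g(n,m)}=n!\,e^n\sum_{l\ge\max\{0,m-n\}}W_l,\qquad\text{where}\quad W_l:=\frac{\EE\,a_l(n-Y_k)}{2^kk!}.
\end{equation}
The same count describes the law of $G$. Its excess equals $l$ with probability proportional to $W_l$. Given $l$, the orders of its tree components, listed in random order, have density
\[
D_l:=\frac{a_l(n-Y_k)}{\EE\,a_l(n-Y_k)}
\]
with respect to the law of $(X_1,\dots,X_k)$. Given the trees, the rest of $G$ is, up to relabelling, a uniformly random element of $\cA_l(N)$, where $N$ is the number of remaining vertices.

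\section{Treeless graphs and the excess}\label{sec:counts}

\subsection{Counting treeless graphs}

In this subsection, $l,N\ge1$ and $\sigma:=N/l$. The three lemmas below also hold with $a^*$, $A^*$, and $\cA^*$ in place of $a$, $A$, and $\cA$. We begin with bounds that are accurate up to a factor $e^{O(l)}$.

\begin{lem}\label{lem:rough}
\leavevmode
\begin{enumerate}
\item We have $a_l(N)\le C^l\sigma^{3l/2-3/4}$ and $q_l(N)\le C^l\sigma^{3l/2-1}$. For $\sigma\ge20$, the reverse inequalities hold with $c$ in place of $C$. Moreover, $a_0(N)\asymp N^{-3/4}$ for $N\ge3$.
\item If $\sigma$ is large, then at least half of the graphs in $\cA_l(N)$ have at least $2.95\,l$ long threads.
\end{enumerate}
\end{lem}

The next lemma controls the dependence on $N$.

\begin{lem}\label{lem:smooth}
Let $\sigma$ be large.
\begin{enumerate}
\item For all $t\ge0$,
\[
a_l(N-t)\le Ce^{-ct/\sigma}a_l(N)\qquad\text{and}\qquad a_l(N+t)\le Ce^{Ct/\sigma}a_l(N).
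\]
In particular, $a_l(N')\asymp a_l(N)$ if $\abs{N'-N}\le\sigma/2$.
\item For $r\in\{\frac12,\frac32\}$ and $u\in\{0,4\}$, we have $[y^N]\,y^u(1-y)^{-r}A_l\asymp\sigma^ra_l(N)$.
\item The cores of the graphs in $\cA_l(N)$ have at most $Cl\sigma^{1/2}$ edges on average.
\end{enumerate}
\end{lem}

The dependence on $l$ is the key to all that follows.

\begin{lem}\label{lem:ratio}
If $\sigma$ is large, then $a_l(N)\asymp\sigma^{3/2}a_{l-1}(N)$.
\end{lem}

\subsection{The excess}

Let $m$ be supercritical. We first record the orders of the parameters defined in \eqref{eq:scales}.

\begin{lem}\label{lem:scales}
We have $\ell,\kappa\to\infty$ and $\ell\tau\sim s$. The orders of $\ell$ and $\kappa$ are as follows.
\[
\begin{array}{c|ccccc}
&\lambda\to\infty&\lim\alpha\in(1,2)&\zeta\to-\infty&\zeta\text{ converges}&\zeta\to\infty\\\hline
\ell&\lambda&n^{1/3}&\abs\zeta^{-2/3}n^{3/5}&n^{3/5}&\zeta n^{3/5}\\
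\kappa&n&n&\abs\zeta n^{3/5}&n^{3/5}&\zeta^{-3/2}n^{3/5}
\end{array}
\]
\end{lem}

These are the typical orders of $l$ and $k$ in \eqref{eq:sum}.

\begin{lem}\label{lem:excess}
We have $\sum_lW_l=e^{O(\ell)}Z$, where $Z:=\kappa^{\ell-1/2}/(2^\kappa\kappa!)$. There is a constant $M$ such that the terms with
\begin{equation}\label{eq:typical}
\ell/M\le l\le M\ell\qquad\text{and}\qquad\kappa/M\le k\le M\kappa
\end{equation}
make up a fraction $1-o(1)$ of this sum. For these terms, $\EE D_l^2\le C$.
\end{lem}

\section{Internal structure}\label{sec:structure}

Let $H$ be a uniformly random element of $\cA_l(N)$, let $L$ be its largest component, and let $\sigma:=N/l$. Denote by $\add(H)$ the number of non-edges whose addition keeps $H$ in $\cS_g$.

\begin{lem}\label{lem:add}
If $l\ge1$ and $\sigma$ is large, then $\EE\add(H)\le CN\sigma$ and $\EE[N-\abs L]\le C\sigma$. The probability that $H$ has genus less than $g$, or that $L$ is not complex, is at most $C/l$.
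\end{lem}

This gives the giant component. The next result describes the other components.

\begin{thm}\label{thm:structure}
Let $l\to\infty$ and $\sigma\to\infty$.
\begin{enumerate}
\item The probability that $H$ has a complex component of order at most $\eta\sigma$ is at most $\Phi(\eta)+o(1)$, where $\Phi$ depends only on $g$ and $\Phi(\eta)\to0$ as $\eta\to0$.
\item Whp $L$ has genus $g$ and all other components are planar.
\item For each fixed $i\ge1$, the probability that $H$ has exactly $i$ complex components is eventually at least a positive constant depending only on $g$ and $i$.
\end{enumerate}
\end{thm}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{main5}}

By Lemma~\ref{lem:excess}, we may condition on an excess $l$ satisfying \eqref{eq:typical}. By the Cauchy--Schwarz inequality, an event of probability $\delta$ for $(X_1,\dots,X_k)$ has probability at most $(\delta\,\EE D_l^2)^{1/2}\le C\sqrt\delta$ for the orders of the tree components of $G$. Thus Lemma~\ref{lem:trees}(iii) transfers to $G$. The $i$-th largest tree component has order $\Theta_p(\tau)$, and the treeless part has
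\[
N=n-2k+O_p(\tau)=s-2l+O_p(\tau)
\]
vertices. Both $\ell$ and $\tau$ are $o(s)$ by Lemma~\ref{lem:scales}, so whp $N\sim s$ and $N/l\asymp\tau\to\infty$.

Now condition on the trees. By Lemma~\ref{lem:add} and Markov's inequality, all but $O_p(\tau)$ of these $N$ vertices lie in one component. Whp this component is complex and equals $H_1$. Every other component has order $O_p(\tau)$, and the trees supply the lower bound for $\abs{H_i}$. This proves (i), and Theorem~\ref{thm:structure}(ii) gives (ii).

By Theorem~\ref{thm:structure}(i), if $\eta$ is small enough in terms of $\delta$, then with probability at least $1-\delta$ the complex components other than $H_1$ have at least $\eta\tau$ vertices each and at most $\tau/\eta$ vertices in total. There are then at most $\eta^{-2}$ of them. Together with Theorem~\ref{thm:structure}(iii), this proves (iii).

Finally, \eqref{eq:sum} and Lemma~\ref{lem:excess} give $\abs{\cS_g(n,m)}=e^{O(\ell)}n!\,e^nZ$. Part (iv) follows from Stirling's formula and $\kappa-\ell=n-m$.\qed

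\subsection{Proof of Theorems~\ref{main1}, \ref{main2}, and \ref{main3}}

The graph $S_g(n,m)$ is $G(n,m)$ conditioned on lying in $\cS_g$. By Theorem~\ref{thm:ER} and (F2), the condition holds whp if $\lambda\to-\infty$. If $\lambda$ converges, then it is implied by each of the events ``excess zero'' and ``excess one'', whose probabilities are bounded away from $0$. So Theorem~\ref{main1}(i) and (ii) follow from Theorem~\ref{thm:ER}.

In all other cases $m$ is supercritical, and we combine Theorem~\ref{main5} with Lemma~\ref{lem:scales}. In Theorems~\ref{main1}(iii) and~\ref{main3} we have $\tau\asymp n^{2/3}$, and whp $n-2k=s+O(n^{1/3})$, where $s$ equals $\lambda n^{2/3}$ and $(\alpha-1)n$, respectively. In Theorem~\ref{main2} we have $\kappa\asymp r(n)$, and $n-\abs{H_1}=2k+O_p(\kappa^{2/3})$ is whp $\Theta(\kappa)$.\qed

\subsection{Proof of Theorem~\ref{main4}}

For $m\sim\frac n2$, Stirling's formula gives
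\[
\binom{\binom n2}{m}\sim\frac{e^{-3/4}}{\sqrt{\pi n}}\br{\frac{en^2}{2m}}^m.
\]
As we have just seen, $\cS_g(n,m)$ contains a fraction $1-o(1)$ of these graphs in the first case and a fraction $\Theta(1)$ in the second. In the second case we also use the expansion $m\log\frac{en}{2m}=\frac n2-\frac14\lambda^2n^{1/3}+O(1)$.

The other five cases follow from Theorem~\ref{main5}(iv) and Lemma~\ref{lem:scales}. The factor $n^{1/2}/\kappa$ is $\Theta(n^{-1/2})$ in the third case and $e^{O(\ell)}$ in the later ones. If $m<n$, then $1\le(\kappa/(n-m))^{n-m}\le e^\ell$, so we may replace $2\kappa$ by $2(n-m)$ in the base. This gives the third, fourth, and fifth formulas. In the last two cases $\abs{n-m}=O(\ell)$, so we may replace the base $e/(2\kappa)$ by $1/r(n)$.\qed

\subsection{Proof of Lemma~\ref{lem:add}}

Adding an edge counted by $\add(H)$ produces a graph in $\cA_{l+1}(N)$. The new edge lies in the core of that graph, since deleting any other edge leaves a tree component. By Lemmas~\ref{lem:smooth}(iii) and~\ref{lem:ratio},
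\[
a_l(N)\,\EE\add(H)\le Cl\sigma^{1/2}a_{l+1}(N)\le Cl\sigma^2a_l(N)=CN\sigma\,a_l(N).
\]
By (F1), every pair of vertices in distinct components can be joined. There are at least $\frac12N(N-\abs L)$ such pairs, so $\EE[N-\abs L]\le C\sigma$. In particular, $\PP[\abs L<N/2]\le C/l$.

If $H$ has genus less than $g$, then every non-edge can be added by (F2). If $L$ is unicyclic and $\abs L\ge N/2$, then every non-edge within $L$ can be added. In both cases $\add(H)\ge cN^2$, which by Markov's inequality has probability at most $C\sigma/N=C/l$.\qed

\subsection{Proof of Theorem~\ref{thm:structure}}

Fix $\eta>0$. Eventually $\eta\sigma\le N/2$. For $1\le j\le l$ and $t\le\eta\sigma$, applying Lemma~\ref{lem:ratio} $j$ times and then Lemma~\ref{lem:smooth}(i) gives $a_{l-j}(N-t)\le(C\sigma^{-3/2})^ja_l(N)$. Summing the bound on $q_j(t)$ from Lemma~\ref{lem:rough}(i), we obtain
\begin{equation}\label{eq:small}
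\sum_{t\le\eta\sigma}q_j(t)\,a_{l-j}(N-t)\le\br{\frac{C\eta}j}^{3j/2}a_l(N).
\end{equation}
The same holds for $a^*$. Let $\Phi(\eta):=\sum_{j\ge1}(C\eta/j)^{3j/2}$. This is finite for every $\eta$ and tends to $0$ with $\eta$.

(i) The expected number of components with excess $j\ge1$ and order $t$ is at most $q_j(t)a_{l-j}(N-t)/a_l(N)$. Now sum over $t$ and $j$, using \eqref{eq:small}.

(ii) We may assume $g\ge1$. A non-planar component is complex, and by (F1) its removal leaves a graph of genus less than $g$. By Lemma~\ref{lem:add}, such graphs form a fraction at most $C/(l-j+1)$ of $\cA_{l-j}(N-t)$; for $j=l$ this is trivial. So the expected number of non-planar components of order at most $\eta\sigma$ is at most
\[
\sum_{j=1}^l\br{\frac{C\eta}j}^{3j/2}\frac C{l-j+1}=o(1).
\]
As $\eta$ is arbitrary and $N-\abs L=O_p(\sigma)$, whp all components other than $L$ are planar. Since $H$ has genus $g$ whp, so does $L$.

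(iii) By Lemma~\ref{lem:add} we can choose $\eta$, depending only on $g$, so that for at least half of the graphs in $\cA_l(N)$ the component $L$ is complex and misses at most $\eta\sigma$ vertices. Each of these graphs either lies in $\cA^*_l(N)$ or is the disjoint union of a complex graph with $t\le\eta\sigma$ vertices and excess $j\ge1$ and a graph counted by $a^*_{l-j}(N-t)$. Hence \eqref{eq:small} for $a^*$ gives
\[
\tfrac12a_l(N)\le(1+\Phi(\eta))\,a_l^*(N),
\]
which is the claim for $i=1$.

For $i=j+1\ge2$, take $j$ complex graphs of excess one, each of order in the interval $I:=[\frac\sigma{4j},\frac\sigma{2j}]$. They are connected and planar, and they have $t\le\sigma/2$ vertices in total. Add a graph counted by $a^*_{l-j}(N-t)$. The result lies in $\cA_l(N)$, has exactly $i$ complex components, and arises at most $i!$ times. By Lemmas~\ref{lem:rough}--\ref{lem:ratio}, there is $c_j>0$ such that
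\[
\sum_{t'\in I}q_1(t')\ge c_j\sigma^{3/2}\qquad\text{and}\qquad a^*_{l-j}(N-t)\ge c_j\sigma^{-3j/2}a_l^*(N).
\]
The required probability is therefore at least $c_j^{\,i}a_l^*(N)/(i!\,a_l(N))$, which is bounded away from $0$.\qed

\section{Proofs of auxiliary results}\label{sec:aux}

The proofs of Lemmas~\ref{lem:rough}--\ref{lem:ratio} apply word for word to the starred classes. Indeed, the frame that we use for the lower bounds is connected, and none of our operations increases the number of complex components.

\subsection{Proof of Lemma~\ref{lem:trees}}

The variable $X_1$ has mean $2$ and span one, and $\PP[X_1=j]\sim\sqrt{2/\pi}\,j^{-5/2}$. Hence $(Y_k-2k)/k^{2/3}$ converges in distribution to a centred stable law of index $\frac32$. By Gnedenko's local limit theorem, $k^{2/3}\PP[Y_k=j]$ differs from the bounded density of this law at $(j-2k)/k^{2/3}$ by $o(1)$, uniformly in $j$ \cite[\S\S35, 50]{GK}. As $\PP[Y_k=k]>0$ for every $k$, this gives (i) and the first part of (iii).

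For fixed $u>0$ and $k\to\infty$, the number of $X_1,\dots,X_k$ that exceed $uk^{2/3}$ is binomial with mean $\asymp u^{-3/2}$. This gives the second part of (iii).

For $z\le1$ we have $e^z-1-z\le\min\{z^2,2\abs z\}$. Taking $z=\theta(2-X_1)$ and noting that $\abs{2-X_1}\le X_1$, we get
\[
\EE\,e^{\theta(2-X_1)}\le1+\EE\min\{\theta^2X_1^2,2\theta X_1\}\le1+C\theta^{3/2},
\]
where the last step splits the expectation at $X_1=1/\theta$. This proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:rough}}

Frames of excess $l$ have at most $8l$ vertices, so $\sum_F1/\abs F!\le C^l$ by (F4). Let $b$ be an integer with $1\le b\le3l$. The frames with $b(F)\le b$ contribute at most $C^l(1-x)^{-b}$ to $E_l(x)$ in \eqref{eq:frames}. By \eqref{eq:T} and \eqref{eq:R}, they contribute at most
\begin{equation}\label{eq:upper}
C^l(1-y)^{-b/2}\ \text{ to }E_l(T)\qquad\text{and}\qquad C^l(1-y)^{-b/2-1/4}\ \text{ to }A_l.
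\end{equation}
By (F3), $\cA_l(N)$ is empty unless $l\le2N+6g$. So the upper bounds in (i) follow from \eqref{eq:binom} with $b=3l$.

For the lower bounds, double every other edge of a cycle of length $2l$, and then subdivide all edges twice. This gives a connected planar frame with $8l$ vertices and $3l$ long threads. Being connected and of maximum degree three, it has at most $C^l$ automorphisms. Its labelled copies show that $E_l\succeq c^lx^{8l}(1-x)^{-3l}$, and so
\[
E_l(T)\succeq c^ly^{8l}(1-y)^{-3l/2}\qquad\text{and}\qquad A_l\succeq c^ly^{8l+3}(1-y)^{-3l/2-1/4}.
\]
Now apply \eqref{eq:binom} again. The statement about $a_0$ holds because $A_0=R(T)$.

For (ii), use \eqref{eq:upper} with $b=\lfloor2.95\,l\rfloor$ and compare with the lower bound in (i). The fraction of graphs with at most $b$ long threads is at most $(C\sigma^{-1/40})^l$, which is at most $\frac12$ for large $\sigma$.\qed

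\subsection{Proof of Lemma~\ref{lem:smooth}}

We claim that
\begin{equation}\label{eq:derivative}
\frac{lx}{1-x}B_l\preceq xRE_l'\preceq xB_l'\preceq\frac{12\,l}{1-x}B_l.
\end{equation}
A complex core on $[v]$ has $v+l$ edges. Subdividing one of them by the new vertex $v+1$ is an injective operation, so there are at least $v+l$ times as many complex cores on $[v+1]$ as on $[v]$. This says $(1-x)E_l'\succeq lE_l$, which gives the first inequality. The second holds because $B_l=RE_l$. For the third, each term $f=Rx^a(1-x)^{-b}$ of $B_l$ has $a\le8l$ and $b\le3l$, and so
\[
xf'=\br{a+\frac{bx}{1-x}+\frac{x^3}{2(1-x)}}f\preceq\frac{12\,l}{1-x}f.
\]

(i) Since $yA_l'=\frac T{1-T}B_l'(T)$, we deduce from \eqref{eq:derivative} and \eqref{eq:T} that
\[
\frac{c\,l\,y}{1-y}A_l\preceq yA_l'\preceq\frac{Cl}{1-y}A_l.
\]
In terms of the partial sums $p(j):=a_l(0)+\dots+a_l(j)$, this reads
\begin{equation}\label{eq:recurrence}
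\frac{cl}j\,p(j-1)\le a_l(j)=p(j)-p(j-1)\le\frac{Cl}j\,p(j)\qquad\text{for all }j\ge1.
\end{equation}
For $j\ge N$, the upper bound gives $p(j)\le e^{C/\sigma}p(j-1)$, because $\sigma$ is large. Hence $a_l(N)\asymp lp(N)/N$, and
\[
a_l(N+t)\le Clp(N+t)/N\le Ce^{Ct/\sigma}a_l(N).
\]
If $l$ is large, then for $2\le j\le N$ the lower bound in \eqref{eq:recurrence} gives
\[
\frac{p(j)}j\ge\br{1+\frac{cl}j}\br{1-\frac1j}\frac{p(j-1)}{j-1}\ge e^{c/\sigma}\,\frac{p(j-1)}{j-1}.
\]
Therefore, for $t<N$,
\[
a_l(N-t)\le Cl\,\frac{p(N-t)}{N-t}\le Ce^{-ct/\sigma}a_l(N).
\]
For bounded $l$, the same conclusion follows from Lemma~\ref{lem:rough}(i), since $t/\sigma<l$. For $t\ge N$ the left-hand side vanishes. The last assertion of (i) follows by applying the two inequalities at both $N$ and $N'$.

(ii) The coefficient has the order of $\sum_{t\ge0}(t+1)^{r-1}a_l(N-u-t)$. By (i), this sum is at most $C\sigma^ra_l(N)$, and the terms with $t\le\sigma/4$ already contribute at least $c\sigma^ra_l(N)$.

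(iii) The average order of the core is $[y^N]\,TB_l'(T)/a_l(N)$. By \eqref{eq:derivative} and \eqref{eq:T}, we have $TB_l'(T)\preceq Cl(1-y)^{-1/2}A_l$, so this average is at most $Cl\sigma^{1/2}$ by (ii). The core has $l$ more edges than vertices.\qed

\subsection{Proof of Lemma~\ref{lem:ratio}}

For bounded $l$ the claim follows from Lemma~\ref{lem:rough}(i), so let $l$ be large. A \emph{lollipop} in a core consists of a closed thread at a branch vertex of degree three, together with the remaining thread at that vertex, its \emph{stem}. The far end of the stem is the \emph{base}. Let $\nu$ be the average number of lollipops in the cores of the graphs in $\cA_l(N)$.

\smallskip\noindent\emph{Step 1: the ratio is determined by $\nu$.}
Not counting the base, lollipops have the exponential generating function
\[
\frac1{1-x}\cdot x\cdot\frac{x^2}{2(1-x)}=\frac{x^3}{2(1-x)^2}.
\]
Removing a lollipop, except for its base, leaves a core of excess $l-1$ with a marked vertex. Conversely, by (F1) we may attach a lollipop at any vertex of a complex component of such a core. So the generating function $\Lambda$ of cores of excess $l$ with a marked lollipop satisfies
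\[
\frac{x^3}{2(1-x)^2}\,xRE_{l-1}'\preceq\Lambda\preceq\frac{x^3}{2(1-x)^2}\,xB_{l-1}'.
\]
By \eqref{eq:derivative} and \eqref{eq:T},
\[
c\,l\,y^4(1-y)^{-3/2}A_{l-1}\preceq\Lambda(T)\preceq Cl\,(1-y)^{-3/2}A_{l-1}.
\]
Taking the coefficient of $y^N$ and using Lemma~\ref{lem:smooth}(ii), we get
\[
\nu\,a_l(N)\asymp l\sigma^{3/2}a_{l-1}(N).
\]
There are at most $3l$ threads, so $\nu\le3l$. It remains to show that $\nu\ge cl$.

\smallskip\noindent\emph{Step 2: there are many short cycles in the kernel.}
Call a branch vertex \emph{regular} if it has degree three in the core and all threads at it are long. Call a cycle of the core \emph{good} if it contains between $1$ and $11$ branch vertices, all of them regular.

Consider a graph with at least $2.95\,l$ long threads. If its kernel has $3l-d$ edges and $f$ of them are short threads, then $d+f\le0.05\,l$. At most $4d$ kernel edges meet a vertex of degree at least four. At most $5f$ kernel edges meet a vertex of degree three that lies on a short thread. So the regular vertices, of which there are at most $2l$, span at least
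\[
3l-5d-5f\ge2.75\,l
\]
kernel edges. If we delete one of these edges from each good cycle, then at most $2.4(l+g)$ remain, by (F3). Hence there are at least $0.35\,l-2.4\,g\ge l/4$ good cycles. By Lemma~\ref{lem:rough}(ii), the average number of good cycles over $\cA_l(N)$ is at least $l/8$.

\smallskip\noindent\emph{Step 3: a good cycle can be switched to a lollipop.}
Take a graph in $\cA_l(N)$ and a good cycle in it. Let $v_1,\dots,v_j$ be the branch vertices of the cycle in cyclic order, and let $P_i$ be its thread from $v_i$ to $v_{i+1}$, with indices modulo $j$. If $j=1$, then the cycle already belongs to a lollipop, and we change nothing.

Otherwise, let $w_1$ be the neighbour of $v_1$ on $P_j$. For $2\le i\le j$, let $w_i$ be the neighbour of $v_i$ in the core that is not on the cycle. Now
\[
\text{replace the edge $v_iw_i$ by $v_{i-1}w_i$, for each $i=1,\dots,j$;}
\]
see Figure~\ref{fig:switch}. All threads involved are long, so each $w_i$ is adjacent to only one branch vertex. Hence the $w_i$ are distinct and the new graph is simple. All degrees and the vertex sets of all components are unchanged. The thread $P_j$ has become closed, and it forms a lollipop with stem $P_{j-1}$.

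\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95,bv/.style={circle,fill,inner sep=1.6pt},sv/.style={circle,draw,fill=white,inner sep=1.1pt}]
\foreach \q in {2,3,4}{\draw[very thick] (\q,0)--(\q,-.7);}
\draw[very thick] (1,0)--(1.3,.8);
\draw (1.3,.8) to[out=30,in=60] (4,0);
\node[sv,label={135:$w_1$}] at (1.3,.8) {};
\draw[->] (5.1,0)--(5.9,0);
\begin{scope}[shift={(6.2,0)}]
\draw[very thick] (1,0)--(2,-.7) (2,0)--(3,-.7) (3,0)--(4,-.7) (4,0)--(4.3,.8);
\draw (4.3,.8) to[out=0,in=0,looseness=2.5] (4,0);
\node[sv,label={135:$w_1$}] at (4.3,.8) {};
\end{scope}
\foreach \X in {0,6.2}{
\begin{scope}[shift={(\X,0)}]
\draw (.3,0)--(4,0);
\foreach \q in {2,3,4}{\draw (\q,-.7)--(\q,-1.2); \node[sv,label={0:$w_{\q}$}] at (\q,-.7) {};}
\foreach \q in {1,2,3,4}{\node[bv,label={135:$v_{\q}$}] at (\q,0) {};}
\end{scope}}
\end{tikzpicture}
\caption{The switching for $j=4$. Thick lines are the edges that move, and thin lines are paths.}
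\label{fig:switch}
\end{figure}

The new core without this lollipop is homeomorphic to the old core without the edges and inner vertices of $P_j$. Here the branch vertex $v_i$ of the latter corresponds to $v_{i-1}$, for $1<i<j$. By (F1), the new graph therefore lies in $\cA_l(N)$.

Given the new graph and the lollipop, we know $v_j$ and $P_{j-1}$. To undo the switching, we choose $j\le11$, then the threads $P_{j-2},\dots,P_1$ one after the other, and finally each $w_i$ among the neighbours of $v_{i-1}$ in the core. All the $v_i$ have degree three in the core, so the number of choices is bounded by an absolute constant. Thus $l/8\le C\nu$, as required.\qed

\subsection{Proof of Lemma~\ref{lem:scales}}

If $\ell$ were bounded along a subsequence, then \eqref{eq:scales} would give $s=O(n^{2/3})$. If $\kappa$ were bounded along a subsequence, then $\ell=m-n+\kappa=o(n)$ and $s=n+2(\ell-\kappa)\sim n$, contradicting $s\le\ell\kappa^{2/3}$. So $\ell,\kappa\to\infty$. By minimality, $(\ell-1)(\kappa-1)^{2/3}<s\le\ell\kappa^{2/3}$, and hence $\ell\tau\sim s$.

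In particular, $\ell=o(n)$ and $\kappa=n-m+o(n)$, which gives the first two columns of the table. In the other three cases, $\ell^3\kappa^2\sim n^3$ and $\ell-\kappa=\frac12\zeta n^{3/5}$. So the larger of $\ell$ and $\kappa$ has order $(1+\abs\zeta)n^{3/5}$, and this determines the order of the smaller one.\qed

\subsection{Proof of Lemma~\ref{lem:excess}}

Throughout, $n$ is sufficiently large. Note that $l-\ell=k-\kappa$. For $1\le l=O(\ell)$, the ratio $(s-2l)/l$ tends to infinity. So Lemmas~\ref{lem:trees}(i) and~\ref{lem:smooth}(i), applied on the event $Y_k\le2k$, give
\begin{equation}\label{eq:lowerW}
W_l\ge c\oW_l,\qquad\text{where}\quad\oW_l:=\frac{a_l(s-2l)}{2^kk!}.
\end{equation}
In particular, $W_\ell\ge c^\ell Z$ by Lemma~\ref{lem:rough}(i), since $(s-2\ell)/\ell\sim\kappa^{2/3}$.

\smallskip\noindent\emph{Step 1: the total, and large $l$.}
Let $l\ge1$ and $r:=\frac32l-\frac34\ge\frac34l$. From Lemma~\ref{lem:rough}(i) and $(\theta N)^r\le r^re^{\theta N}$, we get
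\[
a_l(N)\le C^l\theta^{-r}e^{\theta N}\qquad\text{for all $N$ and all $\theta>0$.}
\]
Take $\theta=\beta/\tau$ with a constant $\beta>1$. Then $\theta s\le\beta\ell$ and $k\theta^{3/2}\le\beta^{3/2}(1+l/\kappa)\le\ell+l$. As $n-Y_k\le s+2k-Y_k$, Lemma~\ref{lem:trees}(ii) yields
\[
\EE\,a_l(n-Y_k)\le(C\beta^{-3/4})^l\,\kappa^{l-1/2}\,e^{(\beta+C)\ell},
\]
with $C$ independent of $\beta$. Moreover, $\kappa^k/k!\le\kappa^\kappa/\kappa!$, so that
\[
\frac1{2^kk!}\le\frac{(2\kappa)^{\ell-l}}{2^\kappa\kappa!}.
\]
Fixing $\beta$ large, we conclude that $W_l\le Ze^{C\ell-l}$ for all $l\ge1$. Together with $W_\ell\ge c^\ell Z$, this shows that $\sum_{l\ge1}W_l=e^{O(\ell)}Z$, and that the terms with $l>M_0\ell$ are negligible for some constant $M_0\ge1$.

\smallskip\noindent\emph{Step 2: the range $1\le l\le M_0\ell$.}
By Lemma~\ref{lem:smooth}(i), with $\theta=C/\tau$,
\[
a_l(n-Y_k)\le C\,a_l(s-2l)\br{1+e^{\theta(2k-Y_k)}}.
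\]
Lemma~\ref{lem:trees}(ii), applied to $\theta$ and to $2\theta$, and \eqref{eq:lowerW} now give
\begin{equation}\label{eq:upperW}
W_l\le Ce^{Ck/\kappa}\,\oW_l\qquad\text{and}\qquad\EE D_l^2\le Ce^{Ck/\kappa}.
\end{equation}
The second bound is the last assertion of the lemma. For $l\ge2$ and $k\ge1$, Lemmas~\ref{lem:ratio} and~\ref{lem:smooth}(i) give
\[
\frac{\oW_l}{\oW_{l-1}}\asymp\frac{(s/l)^{3/2}}k\asymp\br{\frac\ell l}^{3/2}\frac\kappa k.
\]
The fractions $\ell/l$ and $\kappa/k$ lie on the same side of $1$. So there is a constant $0<\eta<1$ such that this ratio is at least $2$ if $l\le\eta\ell$ or $k\le\eta\kappa$, and at most $\frac12$ if $k\ge\kappa/\eta$.

Let $\oW$ be the largest $\oW_l$ in the present range. By \eqref{eq:lowerW}, $\oW\le C\sum_lW_l$. By \eqref{eq:upperW}, the sums of $W_l$ over the three sets $\{l\le\eta\ell/2\}$, $\{k\le\eta\kappa/2\}$, and $\{k\ge2\kappa/\eta\}$ within this range are at most
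\[
C2^{-\eta\ell/2}\,\oW,\qquad C2^{-\eta\kappa/2}\,\oW,\qquad\text{and}\qquad C\,\oW\sum_{k\ge2\kappa/\eta}2^{-k/2}e^{Ck/\kappa},
\]
respectively. All three are $o(\oW)$, because $\ell,\kappa\to\infty$.

\smallskip\noindent\emph{Step 3: the term $l=0$.}
This term occurs only if $k=n-m\ge0$. We have $a_0(N)\le C(N+1)^{-3/4}$. Splitting at $N=(k+1)^{2/3}$ and using Lemma~\ref{lem:trees}(i) for the smaller values of $N$, we get $\EE\,a_0(n-Y_k)\le C(k+1)^{-1/2}$. On the other hand, $W_1\ge cs^{3/4}/(2^k(k+1)!)$ by \eqref{eq:lowerW} and Lemma~\ref{lem:rough}(i). Hence
\[
W_0/W_1\le Cn^{1/2}s^{-3/4}=o(1).
\]
The lemma follows with $M=\max\{M_0,2/\eta\}$.\qed

\section{Discussion and open problems}\label{sec:discussion}

Our proof determines the ratio in Lemma~\ref{lem:ratio} only up to constant factors. This is the accuracy that the main theorems need, and it is what allows us to dispense with the exact enumeration of kernels. Finer information on the excess would require the constant.

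\begin{question}
Does $a_l(N)\big/\big((N/l)^{3/2}a_{l-1}(N)\big)$ converge whenever $l\to\infty$ and $N/l\to\infty$?
\end{question}

The surface enters the argument only through the facts (F1)--(F4). The count of good cycles tolerates a genus up to a small multiple of $l$, but the constant in (F4) depends on $g$. This suggests the following special case of a question from \cite{KMS}.

\begin{question}
Does Theorem~\ref{main5}(i) remain true for $g=g(n)\to\infty$, and if so, how fast may $g$ grow in terms of $\ell$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHKY} J. Battle, F. Harary, Y. Kodama, and J. W. T. Youngs. Additivity of the genus of a graph. \emph{Bull. Amer. Math. Soc.}, 68:565--568, 1962.

\bibitem{Bol} B. Bollob\'as. The evolution of random graphs. \emph{Trans. Amer. Math. Soc.}, 286:257--274, 1984.

\bibitem{Brit} V. E. Britikov. Asymptotics of the number of forests made up of unrooted trees. \emph{Mat. Zametki}, 43:672--684, 1988.

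\bibitem{CFGMN} G. Chapuy, \'E. Fusy, O. Gim\'enez, B. Mohar, and M. Noy. Asymptotic enumeration and limit laws for graphs of fixed genus. \emph{J. Combin. Theory Ser. A}, 118:748--777, 2011.

\bibitem{Dow} C. Dowden. The evolution of uniform random planar graphs. \emph{Electron. J. Combin.}, 17:R7, 2010.

\bibitem{DKS} C. Dowden, M. Kang, and P. Spr\"ussel. The evolution of random graphs on surfaces. arXiv:1709.00864, 2017.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi. On the evolution of random graphs. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 5:17--61, 1960.

\bibitem{FKMS} W. Fang, M. Kang, M. Mo{\ss}hammer, and P. Spr\"ussel. Cubic graphs and related triangulations on orientable surfaces. \emph{Electron. J. Combin.}, 25:P1.30, 2018.

\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GM} S. Gerke and C. McDiarmid. On the number of edges in random planar graphs. \emph{Combin. Probab. Comput.}, 13:165--183, 2004.

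\bibitem{GN} O. Gim\'enez and M. Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.}, 22:309--329, 2009.

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov. \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.

\bibitem{JKLP} S. Janson, D. E. Knuth, T. {\L}uczak, and B. Pittel. The birth of the giant component. \emph{Random Structures Algorithms}, 4:233--358, 1993.

\bibitem{Kang} M. Kang. Phase transitions in random planar graphs. In \emph{Surveys in Combinatorics 2026}. Cambridge University Press, 2026.

\bibitem{KL} M. Kang and T. {\L}uczak. Two critical periods in the evolution of random planar graphs. \emph{Trans. Amer. Math. Soc.}, 364:4239--4265, 2012.

\bibitem{KMout} M. Kang and M. Missethan. The giant component and 2-core in sparse random outerplanar graphs. arXiv:2004.13319, 2020.

\bibitem{KMcyc} M. Kang and M. Missethan. Longest and shortest cycles in random planar graphs. arXiv:2006.09697, 2020.

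\bibitem{KMdeg} M. Kang and M. Missethan. Concentration of maximum degree in random planar graphs. arXiv:2104.14790, 2021.

\bibitem{KMS} M. Kang, M. Mo{\ss}hammer, and P. Spr\"ussel. Phase transitions in graphs on orientable surfaces. arXiv:1708.07671, 2017. Journal version in \emph{Random Structures Algorithms}, 56, 2020.

\bibitem{Luc} T. {\L}uczak. Component behavior near the critical point of the random graph process. \emph{Random Structures Algorithms}, 1:287--310, 1990.

\bibitem{LP} T. {\L}uczak and B. Pittel. Components of random forests. \emph{Combin. Probab. Comput.}, 1:35--52, 1992.

\bibitem{MSW} C. McDiarmid, A. Steger, and D. J. A. Welsh. Random planar graphs. \emph{J. Combin. Theory Ser. B}, 93:187--205, 2005.

\bibitem{NSTW} S. Norine, P. Seymour, R. Thomas, and P. Wollan. Proper minor-closed families are small. \emph{J. Combin. Theory Ser. B}, 96:754--757, 2006.

\bibitem{Wright} E. M. Wright. The number of connected sparsely edged graphs. \emph{J. Graph Theory}, 1:317--330, 1977.

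\end{thebibliography}

\end{document}
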